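\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Vee}{\mathcal{V}_{ee}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pscal}[1]{\langle #1\rangle}
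\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\tilde}{\widetilde}
\allowdisplaybreaks

\title[A short proof for the inverse problem of TDDFT]
{A short proof of the Sobolev inverse theorem\\ of time-dependent density
functional theory\\ on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauritsen, Lewin, and Oldenburg [arXiv:2611.22942] proved that a positive
time-dependent density of finite Sobolev regularity on the torus is produced,
for a short time, by exactly one external potential. We give a shorter,
self-contained proof. We prescribe finitely many Fourier modes of the density,
using a potential made of the same modes. This problem has no loss of
derivatives, and it keeps the cancellation that yields uniform bounds, so no
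viscous term is needed. Uniqueness follows from a weak--strong argument. All
product estimates reduce to the inequalities of H\"older and Sobolev.
\end{abstract}

\maketitle

\section{Introduction}

Time-dependent density functional theory (TDDFT) aims to describe $N$
interacting electrons through their one-particle density alone. It rests on an
inverse problem. One prescribes an initial state $\Psi_0$ and a path of
densities $\rho(t)$, and asks for an external potential $V(t)$ that drives
$\Psi_0$ through states having exactly these densities.

Runge and Gross \cite{RG84} showed uniqueness among smooth potentials that are
analytic in time; see \cite{FLLS16} for a rigorous version. Van Leeuwen
\cite{vL99} expressed $V$ in terms of $\rho$ and $\Psi$ by the force-balance
equation, and Maitra, Todorov, Woodward, and Burke \cite{MTWB10} used this to
turn the problem into a nonlinear Schr\"odinger equation. On a finite lattice
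this is an ordinary differential equation \cite{FT12,CDGLLT26}, but in the
continuum it loses derivatives. Lauritsen, Lewin, and Oldenburg overcame the
loss on the torus, first for densities that are analytic in space
\cite{LLO26a}, and then for densities of Sobolev regularity \cite{LLO26b}. The
second proof, the only one we know for that result, adds a viscous term to the
potential and truncates the wavefunction spectrally. It then shows that the
viscous term vanishes in the limit.

Here we give a simpler proof of the main theorem of \cite{LLO26b}, restated as
Theorem~\ref{thm:main}. We leave the Schr\"odinger equation as it is and
truncate the \emph{constraint}. The approximate states are then true solutions,
in smooth potentials, and their densities have the correct low Fourier modes.
No result of \cite{LLO26a,LLO26b} is used, but several of their ideas are. They
are listed in Remark~\ref{rmk:credit}.

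\medskip
\paragraph{\textbf{Outline.}}
Section~\ref{sec:main} contains the statement, a comparison with \cite{LLO26b},
and the ideas behind the argument. Section~\ref{sec:proof} contains the complete
proof.

\medskip
\paragraph{\textbf{AI declaration.}}
The argument and the text of this paper were produced by a large language model.

\section{Main result}\label{sec:main}

Let $\Lambda=\R^D/\Z^D$ with $D\leq3$, and let $N\geq1$. Wavefunctions are
antisymmetric elements of $L^2(\Lambda^N)$; nothing changes if they are all
taken symmetric. Scalar products are antilinear in the first argument. For a
function $f$ on $\Lambda$, let $\Gamma(f)$ be multiplication by
$\sum_{j=1}^Nf(x_j)$. We study
\begin{equation}\label{eq:SE}
 i\partial_t\Psi=\big(\cH_0+\Gamma(V(t))\big)\Psi,\qquad \Psi(0)=\Psi_0,
\end{equation}
where
\[
 \cH_0=-\sum_{j=1}^N\Delta_{x_j}+\Vee,\qquad
 \Vee=\sum_{1\leq j<k\leq N}V_{ee}(x_j-x_k).
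\]

\begin{assumption}[Interaction]\label{ass}
The function $V_{ee}$ is real and even, and $V_{ee}^2\leq C(1-\Delta)$ in the
sense of forms.
\end{assumption}

This allows the periodic Coulomb interaction in $D=3$. Used in one variable at a
time, the assumption gives $\norm{\Vee u}_2\leq C\norm{u}_{H^1}$. By the
Kato--Rellich theorem, $\cH_0$ is self-adjoint on $H^2$ and bounded below, with
form domain $H^1$. We add a constant to $\Vee$ so that $\cH_0\geq1$. This only
changes $\Psi(t)$ by a global phase.

\begin{definition}[Function spaces]
Let $\cP=-i\sum_j\nabla_{x_j}$ be the total momentum, which commutes with
$\cH_0$, and let $\pscal{\cP}=(1+\cP^2)^{1/2}$. For $s=0,1,2$, let $H^1_s$ be
the Hilbert space of wavefunctions for which
\[
 \norm{u}_{H^1_s}=\norm{\cH_0^{1/2}\pscal{\cP}^su}_2
\]
is finite. In particular $H^1_0$ is $H^1$ with an equivalent norm. Densities are
taken in
\[
 \cD=C^0([0,T];H^4(\Lambda))\cap C^1([0,T];H^2(\Lambda))\cap C^2([0,T];L^2(\Lambda)).
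\]
We write $H^s_\perp$ for the real functions in $H^s(\Lambda)$ with mean zero.
\end{definition}

\begin{remark}[Notion of solution]\label{rmk:solution}
A solution of \eqref{eq:SE} is a function $\Psi\in C^0([0,T];L^2)$ with
\begin{equation}\label{eq:duhamel}
 e^{it\cH_0}\Psi(t)=\Psi_0-i\int_0^te^{is\cH_0}\Gamma(V(s))\Psi(s)\,\rd s .
\end{equation}
For $V\in L^\infty([0,T];H^2)$ there is exactly one, by Lemma~\ref{lem:direct}.
If $\Psi_0\in H^2$ and $V\in C^0([0,T];H^2)$, it is the usual solution in
$C^0([0,T];H^2)\cap C^1([0,T];L^2)$.
\end{remark}

For $u,v\in L^2(\Lambda^N)$, with or without symmetry, we set
\[
 \rho_{u,v}(x)=N\int_{\Lambda^{N-1}}\overline{u(x,X)}\,v(x,X)\,\rd X .
\]
The density of $\Psi$ is $\rho_\Psi=\rho_{\Psi,\Psi}$ and its current is
$j_\Psi=2\Im\rho_{\Psi,\nabla_{1}\Psi}$, where $\nabla_1=\nabla_{x_1}$.

\begin{theorem}[The inverse problem]\label{thm:main}
Suppose that Assumption~\ref{ass} holds. Let $T>0$, let $\Psi_0\in H^1_2$ with
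$\norm{\Psi_0}_2=1$, and let $\rho\in\cD$ satisfy
\begin{itemize}
\item $\int_\Lambda\rho(t)=N$ and $\rho(t)\geq c>0$ for every $t\in[0,T]$,
\item $\rho(0)=\rho_{\Psi_0}$ and $\partial_t\rho(0)=-\nabla\cdot j_{\Psi_0}$.
\end{itemize}
Then for some $T'\in(0,T]$ there is exactly one $V\in C^0([0,T'];H^2_\perp)$
such that the solution of \eqref{eq:SE} satisfies $\rho_{\Psi(t)}=\rho(t)$ on
$[0,T']$.
\end{theorem}

\begin{remark}[Relation to the original statement]
This is \cite[Thm.~2.6]{LLO26b}, except that the additional hypothesis
$\Psi_0\in H^2$ made there is not needed. The norm on $H^1_2$ used there is
equivalent to the one above.
\end{remark}

\begin{remark}[What is borrowed]\label{rmk:credit}
Measuring regularity with $\cP$, and writing the force-balance equation in the
form \eqref{eq:FBintro}, are ideas of \cite{LLO26a}; the first goes back to
\cite{Hun86,FHHS02}. From \cite{LLO26b} we take the space $H^1_2$, the fact
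that the worst term in the growth of its norm is controlled by the continuity
equation \cite[Lems.~3.8 and 3.12]{LLO26b}, and the use of that equation in the
$H^1$ estimate for a difference of solutions \cite[Lem.~3.11]{LLO26b}. For
finitely many constraints, the reduction to an ordinary differential equation is
as in \cite{FT12,CDGLLT26}. Weak--strong uniqueness by a relative energy is a
standard method in fluid mechanics \cite{Daf79}. So is the argument for
continuity in time in Lemma~\ref{lem:continuity}, see \cite[Sec.~3.2]{MB02}.
\end{remark}

\begin{remark}[What is simplified]
The following parts of the proof in \cite{LLO26b} are no longer needed.
\begin{enumerate}[1.]
\item The viscous term, the completion of the square, and the space-time bounds
on the current. They are replaced by the identity \eqref{eq:cancel}.
\item The energy argument for a fourth-order wave equation, which shows that the
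limit has the right density. Here the low modes are right by construction.
\item The Fourier multiplier estimate for the truncated weight
$\min\{|\cP|,M\}$, and the proof that every state reproducing $\rho$ stays in
$H^1_2$. We need the energy estimate only for smooth potentials, where it is the
Leibniz rule, and uniqueness needs only one of the two solutions to be regular.
\item The product estimates adapted from \cite{LLO26a}. They are replaced by
Lemma~\ref{lem:holder}.
\end{enumerate}
\end{remark}

\subsection{Ideas of the proof}

Let $K_\sigma f=-\nabla\cdot(\sigma\nabla f)$. Every solution of \eqref{eq:SE}
obeys the force-balance equation
\begin{equation}\label{eq:FBintro}
 \partial_t^2\rho_\Psi+\Delta^2\rho_\Psi+2K_{\rho_\Psi}V=Q_\Psi,
\end{equation}
where $Q_\Psi$, defined in \eqref{eq:Q}, is quadratic in $\Psi$. If
$\rho_\Psi=\rho$ and $\Psi\in H^1_2$, this determines $V$ as an element of
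$H^2_\perp$. But multiplication by an $H^2$ function is not bounded on $H^1_2$,
and this is the loss of derivatives. In the energy estimate the loss sits in a
single term:
\begin{equation}\label{eq:energyintro}
 \partial_t\norm{\Psi}_{H^1_2}^2
 =-\int_\Lambda(\Delta^2V)\,\partial_t\rho_\Psi
 +O\big(\norm{V}_{H^2}\norm{\Psi}_{H^1_2}^2\big).
\end{equation}
If $\rho_\Psi=\rho$, that term is at most
$C\norm{V}_{H^2}\norm{\partial_t\rho}_{H^2}$. The obstacle is that an
approximate solution does not have density $\rho$.

However, the integral in \eqref{eq:energyintro} involves only those Fourier
modes of $\rho_\Psi$ that occur in $V$. We therefore let $\cE_n$ be the space of
real trigonometric polynomials with frequencies $p\in2\pi\Z^D$, $0<|p|\leq n$,
let $\Pi_n$ be the $L^2$-orthogonal projection onto it, and solve
\[
 \boxed{\;V_n(t)\in\cE_n,\qquad \Pi_n\rho_{\Psi_n(t)}=\Pi_n\rho(t).\;}
\]
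For fixed $n$ this is solved by the Picard--Lindel\"of theorem. Since
$\Delta^2V_n\in\cE_n$, we may replace $\rho_{\Psi_n}$ by $\rho$ in
\eqref{eq:energyintro} without any error. This gives bounds uniform in $n$, and
we pass to the limit in the \emph{linear} equation \eqref{eq:SE}.

For uniqueness we compare this solution with another one that is only known to
lie in $H^1$. Let $\delta$ and $W$ be the differences of the states and of the
potentials. The equation for $W$ has a rough source term, but that term is
quadratic in $\delta$. By duality it contributes only
$C\norm{W}_{H^2}\norm{\delta}_{H^1}^2$ to $\norm{W}_2^2$, which is enough for
Gr\"onwall's inequality.

\section{Proof}\label{sec:proof}

Besides the Kato--Rellich theorem we use only textbook tools: the Sobolev and
Rellich embeddings, the Lax--Milgram and Arzel\`a--Ascoli theorems, weak
compactness, Gr\"onwall's inequality, and the Picard--Lindel\"of theorem in a
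Banach space.

\subsection{Preliminaries}

\begin{notation}
We write $\partial_{j,\alpha}$ for the derivative in the $\alpha$-th coordinate
of $x_j$, and
\[
 \sD=i\cP=\sum_j\nabla_{x_j},\qquad \sD^2=\sum_\alpha\sD_\alpha^2,\qquad
 L=\pscal{\cP}^2=1-\sD^2 .
\]
The letters $A,A'$ stand for any of the operators $1$, $\partial_{j,\alpha}$,
$\Vee$. These commute with $\cP$ and are bounded from $H^1$ to $L^2$, as is
$\cP$ itself. Hence
\begin{equation}\label{eq:A}
 \norm{\pscal{\cP}^sAu}_2+\norm{\pscal{\cP}^{s+1}u}_2\leq C\norm{u}_{H^1_s},
 \qquad s=0,1,2.
\end{equation}
A \emph{type} is a triple $(k,\ell,m)$ of non-negative integers with
$k+\ell+m=2$.
\end{notation}

\begin{lemma}[Products]\label{lem:holder}
Let $u,v\in L^2(\Lambda^N)$, with or without symmetry. If $u,v$ are in the
domain of $\cP$, then
\begin{equation}\label{eq:leibniz}
 \nabla\rho_{u,v}=\rho_{\sD u,v}+\rho_{u,\sD v}.
\end{equation}
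Moreover, whenever the right sides are finite,
\begin{align}
 \Big|\int_\Lambda f\rho_{u,v}\Big|
 &\leq C\norm{f}_{H^k}\norm{\pscal{\cP}^\ell u}_2\norm{\pscal{\cP}^mv}_2
 &&\text{for every type }(k,\ell,m),\label{eq:holder}\\
 \norm{\rho_{u,v}}_{H^s}
 &\leq C\norm{\pscal{\cP}^su}_2\norm{\pscal{\cP}^sv}_2
 &&\text{for }s=2,3.\label{eq:algebra}
\end{align}
\end{lemma}

\begin{proof}
The substitution $x_1=x$, $x_j=x+y_j$ for $j\geq2$ identifies $L^2(\Lambda^N)$
with $L^2(\Lambda;\mathfrak h)$, where $\mathfrak h=L^2(\Lambda^{N-1})$ (and
$\mathfrak h=\mathbb C$ if $N=1$). It turns $\sD$ into $\nabla_x$ and
$\rho_{u,v}(x)$ into $N\pscal{u(x),v(x)}_{\mathfrak h}$. This gives
\eqref{eq:leibniz}.

Let $(q_0,q_1,q_2)=(2,4,\infty)$. Since $D\leq3$, we have
$H^s(\Lambda)\subset L^{q_s}(\Lambda)$ for $s=0,1,2$. The same holds for
$\mathfrak h$-valued functions, because their components $g_r$ in an orthonormal
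basis satisfy $\norm{\sum_r|g_r|^2}_{q/2}\leq\sum_r\norm{g_r}_q^2$. For a type
we have $1/q_k+1/q_\ell+1/q_m=1$, so \eqref{eq:holder} is H\"older's inequality.

A derivative of $\rho_{u,v}$ of order at most $s$ is a sum of terms
$\rho_{\sD^\beta u,\sD^\gamma v}$ with $|\beta|+|\gamma|\leq s$. As
$(s-|\beta|)+(s-|\gamma|)\geq2$, each of them is bounded in $L^2$ by duality and
\eqref{eq:holder} with $k=0$. This proves \eqref{eq:algebra}.
\end{proof}

Let $X$ be $L^2$ or one of the spaces $H^1_s$, so that $e^{-it\cH_0}$ is a
strongly continuous unitary group on $X$. Suppose that $i\partial_tu=\cH_0u+F$
in the sense of Duhamel's formula, with $u(0)\in X$ and
$F\in L^\infty([0,T];X)$. Then $e^{it\cH_0}u$ is Lipschitz in $X$, with
derivative $-ie^{it\cH_0}F$. Hence $\norm{u}_X^2$ is Lipschitz and
\begin{equation}\label{eq:norm}
 \partial_t\norm{u}_X^2=2\Im\pscal{u,F}_X\qquad\text{for a.e. }t.
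\end{equation}

\begin{lemma}[The direct problem]\label{lem:direct}
Let $s\in\{0,1,2\}$. For $f\in H^2(\Lambda)$, the operator $\Gamma(f)$ is
bounded on $H^s(\Lambda^N)$, with norm at most $C\norm{f}_{H^2}$. For real
$V\in L^\infty([0,T];H^2)$, equation \eqref{eq:SE} has a unique solution. It has
constant $L^2$-norm, and $\Psi_0\mapsto\Psi$ is bounded from $H^s$ to
$C^0([0,T];H^s)$.
\end{lemma}

\begin{proof}
It suffices to treat $f(x_1)$. By duality, \eqref{eq:holder} with the types
$(1,0,1)$ and $(0,0,2)$ gives
\[
 \norm{g(x_1)u}_2\leq C\norm{g}_{H^1}\norm{u}_{H^1},\qquad
 \norm{g(x_1)u}_2\leq C\norm{g}_2\norm{u}_{H^2}.
\]
These control the terms $(\nabla f)u$, $(\nabla f)\nabla u$ and $(\nabla^2f)u$,
and for the others we use $f\in L^\infty$. Since $e^{-it\cH_0}$ is a bounded
strongly continuous group on $H^s$, the iteration of \eqref{eq:duhamel}
converges in $C^0([0,T];H^s)$. Uniqueness follows from Gr\"onwall's inequality,
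and conservation of the norm from \eqref{eq:norm}.
\end{proof}

Two expressions govern the proof. For real $f\in H^2(\Lambda)$ and wavefunctions
$u,v\in H^1$, let
\[
 B(f;u,v)=2\Im\pscal{u,\Gamma(f)v}_{H^1_0}.
\]
By permutation symmetry, we may replace $\Gamma(f)$ by $Nf(x_1)$ here. Thus
\begin{equation}\label{eq:B}
 B(f;u,v)=2\Im\int_\Lambda\Big[f\Big(\sum_{j,\alpha}
 \rho_{\partial_{j,\alpha}u,\partial_{j,\alpha}v}+\rho_{\Vee u,v}\Big)
 +\nabla f\cdot\rho_{\nabla_1u,v}\Big].
\end{equation}
We also define a real distribution $Q_{u,v}$ with mean zero by its action on
real test functions,
\begin{multline}\label{eq:Q}
 (Q_{u,v},\varphi)=\Re\int_\Lambda\Big[
 4\sum_{\alpha,\beta}(\partial_\alpha\partial_\beta\varphi)\,
 \rho_{\partial_{1,\alpha}u,\partial_{1,\beta}v}\\
 +4\nabla\varphi\cdot\rho_{\Vee u,\nabla_1v}
 +2(\Delta\varphi)\,\rho_{\Vee u,v}\Big],
\end{multline}
and we put $Q_u=Q_{u,u}$. Both $B$ and $Q$ are real-linear in each argument.

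\begin{lemma}[Bounds on $B$ and $Q$]\label{lem:BQ}
For every type $(k,\ell,m)$ other than $(0,0,2)$,
\begin{equation}\label{eq:Bbound}
 |B(f;u,v)|\leq C\norm{f}_{H^k}\norm{u}_{H^1_\ell}\norm{v}_{H^1_m}.
\end{equation}
For every type without exception,
\begin{equation}\label{eq:Qweak}
 |(Q_{u,v},\varphi)|\leq C\norm{\varphi}_{H^{k+2}}\norm{u}_{H^1_\ell}\norm{v}_{H^1_m}.
\end{equation}
Finally,
\begin{equation}\label{eq:Qstrong}
 \norm{Q_{u,v}}_2\leq C\norm{u}_{H^1_2}\norm{v}_{H^1_2}.
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{eq:A} throughout. The distribution $Q_{u,v}$ is a sum of
derivatives of order at most two of functions $\Re\rho_{Au,A'v}$. So
\eqref{eq:Qweak} follows from \eqref{eq:holder}, and \eqref{eq:Qstrong} from
\eqref{eq:algebra}.

In \eqref{eq:B}, all terms but the last have the form $\int f\rho_{Au,A'v}$ and
are bounded by \eqref{eq:holder}. If $k\geq1$, the last term is bounded by
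\eqref{eq:holder} with the type $(k-1,\ell,m+1)$. If $k=0$, then $\ell\geq1$,
and \eqref{eq:leibniz} gives
\[
 \int_\Lambda\nabla f\cdot\rho_{\nabla_1u,v}
 =-\sum_\alpha\int_\Lambda f\big(\rho_{\sD_\alpha\partial_{1,\alpha}u,v}
 +\rho_{\partial_{1,\alpha}u,\sD_\alpha v}\big).
\]
We conclude with the types $(0,\ell-1,m+1)$ and $(0,\ell,m)$.
\end{proof}

The missing type $(0,0,2)$ in \eqref{eq:Bbound} is the loss of derivatives. It
occurs once in the existence proof and once in the uniqueness proof. Each time,
the constraint allows us to exchange $u$ and $v$.

\begin{lemma}[Continuity and force balance]\label{lem:balance}
Let $V\in L^\infty([0,T];H^2)$ be real, let $\Psi_0\in H^1$, and let $\Psi$
solve \eqref{eq:SE}. For smooth real $\varphi$, the function
$t\mapsto\int\varphi\rho_{\Psi(t)}$ has a Lipschitz derivative, and
\begin{align}
 \partial_t\int_\Lambda\varphi\rho_\Psi
 &=\int_\Lambda\nabla\varphi\cdot j_\Psi=-B(\varphi;\Psi,\Psi)
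 &&\text{for all }t,\label{eq:CE}\\
 \partial_t^2\int_\Lambda\varphi\rho_\Psi
 &=(Q_\Psi,\varphi)-\int_\Lambda\rho_\Psi
 \big(\Delta^2\varphi+2\nabla V\cdot\nabla\varphi\big)
 &&\text{for a.e. }t.\label{eq:FB}
\end{align}
\end{lemma}

\begin{proof}
The second equality in \eqref{eq:CE} is \eqref{eq:B} with $u=v$. After
integration in time, all terms of the two identities are continuous functions of
$\Psi\in C^0([0,T];H^1)$. By Lemma~\ref{lem:direct} and density, we may
therefore assume $\Psi_0\in H^2$. Then $\Psi$ is continuous in $H^2$ and
Lipschitz in $L^2$, and \eqref{eq:SE} holds in $L^2$ for a.e.\ $t$.
Differentiating $\pscal{\Psi,\Gamma(\varphi)\Psi}$ gives \eqref{eq:CE}.

Next, $\int\nabla\varphi\cdot j_\Psi=\pscal{\Psi,-i\cB\Psi}$, with the
skew-symmetric operator
\[
 \cB=\sum_j\big(2\nabla\varphi(x_j)\cdot\nabla_{x_j}+\Delta\varphi(x_j)\big).
\]
The time derivative of this quantity is
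$2\Re\pscal{(\cH_0+\Gamma(V))\Psi,\cB\Psi}$. The contribution of $\Vee$ is the
second line of \eqref{eq:Q}. Since
$\Re(\overline\Psi\,\cB\Psi)=\sum_j\nabla_{x_j}\cdot(|\Psi|^2\nabla\varphi(x_j))$,
the contribution of $\Gamma(V)$ is $-2\int\rho_\Psi\nabla V\cdot\nabla\varphi$.
Since $\Re\pscal{w,\cB w}=0$ for $w\in H^1$, the contribution of the kinetic
energy is
\[
 2\Re\sum_{j,\alpha}\pscal{\partial_{j,\alpha}\Psi,[\partial_{j,\alpha},\cB]\Psi}
 =4\Re\sum_{\alpha,\beta}\int_\Lambda(\partial_\alpha\partial_\beta\varphi)\,
 \rho_{\partial_{1,\alpha}\Psi,\partial_{1,\beta}\Psi}
 +\int_\Lambda\nabla\Delta\varphi\cdot\nabla\rho_\Psi .
\]
The three contributions add up to \eqref{eq:FB}.
\end{proof}

Suppose in addition that $\rho_\Psi=\rho\in\cD$. Let $\varphi$ run through the
trigonometric basis, and use \eqref{eq:Bbound} and \eqref{eq:Qweak} with the
type $(2,0,0)$. We obtain
\begin{align}
 B(f;\Psi,\Psi)&=-\int_\Lambda f\,\partial_t\rho
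 &&\text{for all $t$ and all real }f\in H^2,\label{eq:CE2}\\
 2K_\rho V&=Q_\Psi-\partial_t^2\rho-\Delta^2\rho
 &&\text{in $H^{-4}$, for a.e. }t.\label{eq:FB2}
\end{align}

\begin{lemma}[The operator $K_\sigma$]\label{lem:K}
Let $\sigma\in C^1(\Lambda)$ with $\sigma\geq c/2$.
\begin{enumerate}[(i),leftmargin=*]
\item The map $\Pi_nK_\sigma$ is invertible on $\cE_n$, and
$\norm{V}_{H^2}\leq C\norm{\Pi_nK_\sigma V}_2$ for $V\in\cE_n$. The constant
depends only on $c$ and $\norm{\nabla\sigma}_\infty$, and not on $n$.
\item If $\sigma\in H^4$, then $K_\sigma:H^{s+2}_\perp\to H^s_\perp$ is an
isomorphism for $s=0,1,2$. Its inverse is bounded in terms of $c$ and
$\norm{\sigma}_{H^4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f=\Pi_nK_\sigma V$. Testing against $V$ and $-\Delta V$, which both lie
in $\cE_n$, gives
\[
 \tfrac c2\norm{\nabla V}_2^2\leq\norm{f}_2\norm{V}_2,\qquad
 \tfrac c2\norm{\Delta V}_2^2\leq
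 \big(\norm{f}_2+\norm{\nabla\sigma}_\infty\norm{\nabla V}_2\big)\norm{\Delta V}_2 .
\]
With Poincar\'e's inequality this proves the bound. Invertibility follows
because $\cE_n$ has finite dimension.

(ii) For $f\in H^0_\perp$, the Lax--Milgram theorem gives a unique
$\varphi\in H^1_\perp$ with $K_\sigma\varphi=f$, and
$\norm{\varphi}_{H^1}\leq C\norm{f}_2$. It satisfies
$-\Delta\varphi=\sigma^{-1}(f+\nabla\sigma\cdot\nabla\varphi)$. Multiplication
by $\sigma^{-1}\in C^2$ or by $\nabla\sigma\in H^2$ is bounded on $H^s$ for
$s\leq2$. Hence
$\norm{\varphi}_{H^{s+2}}\leq C(\norm{f}_{H^s}+\norm{\varphi}_{H^{s+1}})$, which
we apply for $s=0,1,2$ in turn.
\end{proof}

\subsection{Existence of truncated solutions}

From now on $\Psi_0$ and $\rho$ are as in Theorem~\ref{thm:main}. Constants may
depend on these data, but not on $n$ or $t$. Let
\[
 \Omega=\Big\{u\in H^1_2\ :\ \norm{u}_{H^1_2}^2<\norm{\Psi_0}_{H^1_2}^2+1,\ \
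 \min_\Lambda\rho_u>c/2\Big\}.
\]
By \eqref{eq:algebra} and \eqref{eq:A}, this is an open neighborhood of $\Psi_0$
in $H^1_2$, on which $\rho_u$ is bounded in $H^3\subset C^1$.

\begin{lemma}[Truncated solutions]\label{lem:truncated}
For every $n$ there are $T_n\in(0,T]$ and a continuous potential
$V_n:[0,T_n)\to\cE_n$ with $\norm{V_n(t)}_{H^2}\leq C$, such that the
corresponding solution $\Psi_n$ of \eqref{eq:SE} has the following properties.
It belongs to $C^0([0,T_n];H^1_2)$, it stays in $\Omega$ for $t<T_n$, and
\begin{equation}\label{eq:lowmodes}
 \Pi_n\rho_{\Psi_n(t)}=\Pi_n\rho(t),\qquad 0\leq t\leq T_n .
\end{equation}
If $T_n<T$, then $\Psi_n(T_n)\notin\Omega$.
\end{lemma}

\begin{proof}
For $t\in[0,T]$ and $u\in\Omega$, define $F_n(t,u)\in\cE_n$ by
\begin{equation}\label{eq:Fn}
 2\Pi_nK_{\rho_u}F_n(t,u)=\Pi_n\big(Q_u-\partial_t^2\rho(t)-\Delta^2\rho(t)\big).
\end{equation}
By Lemma~\ref{lem:K}(i) and \eqref{eq:Qstrong}, this is possible and
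$\norm{F_n(t,u)}_{H^2}\leq C$. The entries of the finite linear system
\eqref{eq:Fn} are bounded quadratic forms in $u$, plus continuous functions of
$t$ on the right side. Hence $F_n$ is continuous, and locally Lipschitz in $u$
uniformly in $t$. For smooth $V$ we have
\begin{equation}\label{eq:LV}
 L\,\Gamma(V)u=\Gamma(V)Lu-2\sum_\alpha\Gamma(\partial_\alpha V)\sD_\alpha u
 -\Gamma(\Delta V)u,
\end{equation}
so $(V,u)\mapsto\Gamma(V)u$ is bounded from $\cE_n\times H^1_2$ to $H^1_2$, with
a norm depending on $n$.

Written for $w=e^{it\cH_0}\Psi_n$, the equation
\[
 i\partial_t\Psi_n=\cH_0\Psi_n+\Gamma\big(F_n(t,\Psi_n)\big)\Psi_n,\qquad
 \Psi_n(0)=\Psi_0,
\]
is therefore an ordinary differential equation in $H^1_2$. Its right side is
continuous, bounded, and locally Lipschitz in $w$ on the relatively open set of
$(t,w)$ with $e^{-it\cH_0}w\in\Omega$. Let $T_n\leq T$ be the maximal time of
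existence given by the Picard--Lindel\"of theorem. As the right side is bounded,
$\Psi_n$ extends continuously to $t=T_n$. By maximality, $T_n=T$ or
$\Psi_n(T_n)\notin\Omega$. We set $V_n(t)=F_n(t,\Psi_n(t))$.

Let $\varphi$ be $\cos(p\cdot x)$ or $\sin(p\cdot x)$ with $0<|p|\leq n$, and
let $h(t)=\int\varphi\,(\rho_{\Psi_n(t)}-\rho(t))$. By \eqref{eq:FB} and
\eqref{eq:Fn}, $h''=-|p|^4h$. By \eqref{eq:CE} and the conditions at $t=0$,
$h(0)=h'(0)=0$. So $h=0$, which is \eqref{eq:lowmodes}.
\end{proof}

\subsection{Energy estimates}

We first prove the precise form of \eqref{eq:energyintro}.

\begin{lemma}[The leading term]\label{lem:leading}
For smooth real $V$ and $u\in H^1_2$,
\[
 \big|2\Im\pscal{u,\Gamma(V)u}_{H^1_2}-B(\Delta^2V;u,u)\big|
 \leq C\norm{V}_{H^2}\norm{u}_{H^1_2}^2 .
\]
\end{lemma}

\begin{proof}
Since $\pscal{u,v}_{H^1_2}=\pscal{Lu,Lv}_{H^1_0}$ and $L=1-\sD^2$, formula
\eqref{eq:LV} gives
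\begin{multline*}
 2\Im\pscal{u,\Gamma(V)u}_{H^1_2}
 =B(V;Lu,Lu)-2\sum_\alpha B(\partial_\alpha V;Lu,\sD_\alpha u)\\
 -B(\Delta V;u,u)+B(\Delta V;\sD^2u,u).
\end{multline*}
The first three terms are at most $C\norm{V}_{H^2}\norm{u}_{H^1_2}^2$ in
absolute value, by \eqref{eq:Bbound} with the types $(2,0,0)$, $(1,0,1)$ and
$(0,2,0)$. The fourth would need the missing type.

The translations $e^{a\cdot\sD}$, $a\in\R^D$, commute with $\cH_0$, so
\[
 B(f;e^{a\cdot\sD}u,e^{a\cdot\sD}u)=B\big(f(\cdot-a);u,u\big).
\]
The map $a\mapsto e^{a\cdot\sD}u$ is $C^2$ with values in $H^1$, because
$u\in H^1_2$. Taking $f=\Delta V$ and applying $\Delta_a$ at $a=0$, we find
\[
 B(\Delta V;\sD^2u,u)=B(\Delta^2V;u,u)
 -2\sum_\alpha B(\Delta V;\sD_\alpha u,\sD_\alpha u)-B(\Delta V;u,\sD^2u).
\]
The last two terms are bounded by \eqref{eq:Bbound} with the types $(0,1,1)$ and
$(0,2,0)$.
\end{proof}

\begin{lemma}[Uniform bounds]\label{lem:uniform}
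There are $M>0$ and $\varepsilon_n\to0$ such that, for $0\leq t\leq T_n$,
\begin{equation}\label{eq:uniform}
 \norm{\Psi_n(t)}_{H^1_2}^2\leq\norm{\Psi_0}_{H^1_2}^2+Mt,\qquad
 \norm{\rho_{\Psi_n(t)}-\rho(t)}_\infty\leq\varepsilon_n .
\end{equation}
Moreover, $T_n\geq T':=\min\{T,1/(2M)\}$ for all large $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:CE} and \eqref{eq:lowmodes}, we have
$B(\varphi;\Psi_n,\Psi_n)=-\int\varphi\,\partial_t\rho$ for all
$\varphi\in\cE_n$ and all times. At each time we may choose
$\varphi=\Delta^2V_n(t)\in\cE_n$, and get
\begin{equation}\label{eq:cancel}
 B(\Delta^2V_n;\Psi_n,\Psi_n)=-\int_\Lambda\Delta V_n\;\Delta\partial_t\rho .
\end{equation}
With \eqref{eq:norm} and Lemma~\ref{lem:leading}, this gives
\[
 \partial_t\norm{\Psi_n}_{H^1_2}^2\leq
 C\norm{V_n}_{H^2}\big(\norm{\partial_t\rho}_{H^2}+\norm{\Psi_n}_{H^1_2}^2\big)\leq M,
\]
and hence the first bound.

The function $g=\rho_{\Psi_n}-\rho$ is bounded in $H^2$. It has mean zero, so by
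\eqref{eq:lowmodes} it contains only frequencies $|p|>n$. By the
Cauchy--Schwarz inequality,
$\norm{g}_\infty\leq C(\sum_{|p|>n}|p|^{-4})^{1/2}=:\varepsilon_n$, which tends
to zero since $D\leq3$.

If $\varepsilon_n<c/2$ and $T_n<T'$, then \eqref{eq:uniform} shows that
$\Psi_n(T_n)\in\Omega$. This contradicts Lemma~\ref{lem:truncated}.
\end{proof}

\subsection{Removing the truncation}

\begin{lemma}[Existence of a bounded potential]\label{lem:existence}
There is $V\in L^\infty([0,T'];H^2_\perp)$ such that the solution $\Psi$ of
\eqref{eq:SE} satisfies, for every $t\in[0,T']$,
\begin{equation}\label{eq:limit}
 \rho_{\Psi(t)}=\rho(t),\qquad
 \norm{\Psi(t)}_{H^1_2}^2\leq\norm{\Psi_0}_{H^1_2}^2+Mt .
\end{equation}
\end{lemma}

\begin{proof}
The functions $e^{it\cH_0}\Psi_n(t)$ are bounded in $H^1$ and, by
\eqref{eq:duhamel}, uniformly Lipschitz in $L^2$. By the Rellich and
Arzel\`a--Ascoli theorems, a subsequence of $\Psi_n$ converges in
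$C^0([0,T'];L^2)$ to some $\Psi$. Along a further subsequence,
$V_n\rightharpoonup V$ weakly in $L^2([0,T'];H^2_\perp)$, and
$\norm{V(t)}_{H^2}\leq C$ for a.e.\ $t$. Then
\[
 \Gamma(V_n)\Psi_n=\Gamma(V_n)(\Psi_n-\Psi)+\Gamma(V_n)\Psi
 \rightharpoonup\Gamma(V)\Psi\qquad\text{weakly in }L^2([0,T'];L^2),
\]
so $(V,\Psi)$ satisfies \eqref{eq:duhamel}. Finally, \eqref{eq:limit} follows
from \eqref{eq:uniform}, since $\rho_{\Psi_n(t)}\to\rho_{\Psi(t)}$ in $L^1$ and
the norm of $H^1_2$ is weakly lower semicontinuous.
\end{proof}

\subsection{Uniqueness of solutions}

\begin{lemma}[Weak--strong uniqueness]\label{lem:unique}
Let $0<\tau\leq T$ and $V,\tilde V\in L^\infty([0,\tau];H^2_\perp)$. Suppose
that the corresponding solutions $\Psi,\tilde\Psi$ of \eqref{eq:SE} both have
density $\rho$ on $[0,\tau]$, and that $\Psi$ is bounded in $H^1_2$. Then
$\tilde\Psi=\Psi$, and $\tilde V(t)=V(t)$ for a.e.\ $t$.
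\end{lemma}

\begin{proof}
Let $\delta=\tilde\Psi-\Psi$ and $W=\tilde V-V$. By Lemma~\ref{lem:direct},
$\delta\in C^0([0,\tau];H^1)$. In this proof, constants may depend on the bounds
for $V$, $\tilde V$ and $\Psi$, and formulas hold for a.e.\ $t$.

Subtracting the two equations \eqref{eq:FB2} gives
\[
 2K_\rho W=Q_{\Psi,\delta}+Q_{\delta,\Psi}+Q_{\delta,\delta}\qquad\text{in }H^{-4}.
\]
We test against $\varphi=K_\rho^{-1}W$. By Lemma~\ref{lem:K}(ii),
$\norm{\varphi}_{H^2}\leq C\norm{W}_2$ and
$\norm{\varphi}_{H^4}\leq C\norm{W}_{H^2}\leq C$. Using \eqref{eq:Qweak} with
the types $(0,2,0)$, $(0,0,2)$ and $(2,0,0)$, we get
\[
 2\norm{W}_2^2\leq C\norm{W}_2\norm{\delta}_{H^1_0}+C\norm{\delta}_{H^1_0}^2 ,
\]
and therefore
\begin{equation}\label{eq:W}
 \norm{W}_2\leq C\norm{\delta}_{H^1_0}.
\end{equation}

Next, $i\partial_t\delta=\cH_0\delta+\Gamma(\tilde V)\delta+\Gamma(W)\Psi$, so
by \eqref{eq:norm},
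\[
 \partial_t\norm{\delta}_{H^1_0}^2=B(\tilde V;\delta,\delta)+B(W;\delta,\Psi).
\]
The last term would need the missing type. But \eqref{eq:CE2} gives
$B(W;\tilde\Psi,\tilde\Psi)=B(W;\Psi,\Psi)$, that is,
\[
 B(W;\delta,\Psi)=-B(W;\Psi,\delta)-B(W;\delta,\delta).
\]
By \eqref{eq:Bbound} with the types $(2,0,0)$ and $(0,2,0)$, and by
\eqref{eq:W},
\[
 \partial_t\norm{\delta}_{H^1_0}^2=B(V;\delta,\delta)-B(W;\Psi,\delta)
 \leq C\norm{\delta}_{H^1_0}^2+C\norm{W}_2\norm{\delta}_{H^1_0}
 \leq C\norm{\delta}_{H^1_0}^2 .
\]
Since $\delta(0)=0$, Gr\"onwall's inequality gives $\delta=0$. Then $W=0$ by
\eqref{eq:W}.
\end{proof}

\subsection{Improved regularity}

\begin{lemma}[Continuity in time]\label{lem:continuity}
The solution $\Psi$ of Lemma~\ref{lem:existence} belongs to $C^0([0,T'];H^1_2)$.
\end{lemma}

\begin{proof}
As $\Psi$ is continuous in $L^2$ and bounded in $H^1_2$, it is weakly continuous
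in $H^1_2$. It is therefore enough to show that
\begin{equation}\label{eq:limsup}
 \limsup_{t\to t_0}\norm{\Psi(t)}_{H^1_2}\leq\norm{\Psi(t_0)}_{H^1_2}
 \qquad\text{for every }t_0\in[0,T'].
\end{equation}
Let $t_0<T'$. By \eqref{eq:limit} and \eqref{eq:CE}, the state $\Psi(t_0)$ and
the density $\rho(t_0+\cdot)$ satisfy the hypotheses of Theorem~\ref{thm:main}.
Lemma~\ref{lem:existence} gives a solution for these data on a short interval.
By Lemma~\ref{lem:unique}, it equals $\Psi(t_0+\cdot)$. The bound
\eqref{eq:limit} for this solution proves \eqref{eq:limsup} from the right.

For $t_0>0$, the function $t\mapsto\overline{\Psi(t_0-t)}$ solves \eqref{eq:SE}
with potential $V(t_0-t)$ and has density $\rho(t_0-t)$. Complex conjugation
preserves the norm of $H^1_2$, so the same argument proves \eqref{eq:limsup}
from the left.
\end{proof}

\subsection{Conclusion of the proof of
\texorpdfstring{Theorem~\ref{thm:main}}{the main theorem}}

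\begin{proof}[Proof of Theorem~\ref{thm:main}]
\underline{Existence.} Let $V$ and $\Psi$ be given by
Lemma~\ref{lem:existence}. By Lemma~\ref{lem:continuity} and \eqref{eq:Qstrong},
the function $Q_\Psi-\partial_t^2\rho-\Delta^2\rho$ belongs to
$C^0([0,T'];H^0_\perp)$. The operator $K_{\rho(t)}:H^2_\perp\to H^0_\perp$ is
norm continuous in $t$ and invertible by Lemma~\ref{lem:K}(ii), so its inverse
is norm continuous too. By \eqref{eq:FB2},
\[
 V(t)=\tfrac12K_{\rho(t)}^{-1}\big(Q_{\Psi(t)}-\partial_t^2\rho(t)-\Delta^2\rho(t)\big)
\]
for a.e.\ $t$. After a change on a null set of times, which does not affect
$\Psi$, we thus have $V\in C^0([0,T'];H^2_\perp)$. This potential reproduces
$\rho$ by \eqref{eq:limit}.

\smallskip\noindent
\underline{Uniqueness.} Let $\tilde V\in C^0([0,T'];H^2_\perp)$ also reproduce
$\rho$. Since $\Psi$ is bounded in $H^1_2$, Lemma~\ref{lem:unique} gives
$\tilde V(t)=V(t)$ for a.e.\ $t$, and hence for all $t$ by continuity.
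\end{proof}

\end{document}
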